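\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\title[Periodic maximizing measures for all non-flat potentials]
{Density of the set of endomorphisms with periodic maximizing measures for all non-flat potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed Riemannian manifold $M$ of dimension $n\ge2$ and the space $\End(M)$ of its continuous surjections. By \cite{BGT}, each continuous potential has a periodic maximizing measure for a dense set of maps, which depends on the potential. We prove that there is one dense subset of $\End(M)$ on which \emph{every} smooth potential without flat points has only periodic ergodic maximizing measures. This covers all Morse functions and all non-constant real-analytic functions, and the restriction on flat points cannot be removed. The set can be chosen so that, in addition, all linear combinations of a prescribed sequence of continuous potentials have periodic maximizing measures. If $n\ne4$ the same results hold for homeomorphisms.
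\end{abstract}

\maketitle

\section{Introduction}

\emph{Ergodic optimization} studies the invariant measures that give an observable its largest average. Given a continuous map $f$ of a compact metric space and a continuous real function $\phi$, called the potential, an $f$ invariant Borel probability measure is \emph{$\phi$ maximizing} if no other such measure gives $\phi$ a larger integral. Ergodic maximizing measures always exist, and a central question is when they are \emph{periodic}, that is, supported on one periodic orbit. We refer to \cite{Jen} for a survey.

This question has been approached in several ways. Most often the map is fixed and the potential is typical, either topologically \cite{Con,HLMXZ,HJXZ} or in the sense of prevalence \cite{GSZ,HKL}. There one cannot replace ``typical'' by ``every'': for the doubling map, some of the potentials $\cos 2\pi(x-\theta)$ have no periodic maximizing measure \cite{Bou}. One may also perturb the map and the potential together, as is done in \cite{HHJL1,HHJL2} for several classes of hyperbolic and one-dimensional maps.

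This paper belongs to a third approach, in which only the map is perturbed, in the $C^0$ topology. For one fixed continuous potential, Tal and Addas-Zanata showed that the maps with a periodic maximizing measure are dense among the homeomorphisms of a compact manifold of dimension at least two \cite{AT1} and among the endomorphisms of the circle \cite{AT2}. The generic behavior is different \cite{AT3}. Batista, Gonschorowski and Tal \cite{BGT} extended the density result to the space $\End(M)$ of continuous surjections of a compact manifold $M$ of any dimension. In all these results the dense set depends on the potential. On the Cantor set it need not, because the maps whose ergodic measures are all periodic are dense \cite{BGT2}. On a manifold, horseshoes survive $C^0$ perturbations and there is no such dense set. We show that one can nevertheless treat almost all smooth potentials at once, with an explicit description of the possible exceptions.

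A point is \emph{flat} for a $C^\infty$ function if all partial derivatives of all orders $\ge1$ vanish there. A function or map is \emph{nowhere locally constant} if it is constant on no non-empty open set.

\begin{thm}\label{main}
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge 2$, and let $\phi_1,\phi_2,\ldots:M\to\R$ be continuous. There is a dense subset $\mathcal A$ of $\End(M)$ such that every map in $\mathcal A$ has the following properties.
\begin{itemize}
\item[(a)] For every $C^1$ potential $\phi$, each non-periodic ergodic $\phi$ maximizing measure is supported in the set of critical points of $\phi$. If $\phi$ is $C^\infty$, it is supported in the set of flat points of $\phi$.
\item[(b)] Every finite linear combination $\phi$ of the $\phi_j$ has a periodic maximizing measure. If $\phi$ is nowhere locally constant, all its ergodic maximizing measures are periodic.
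\item[(c)] If $\phi_j$ is nowhere locally constant, there is an attracting periodic orbit which supports the unique maximizing measure of $\phi_j$, and of every continuous potential uniformly close enough to $\phi_j$.
\end{itemize}
Moreover, every Lipschitz homeomorphism of $M$ is a uniform limit of homeomorphisms in $\mathcal A$. If $n\neq4$, so is every homeomorphism of $M$.
\end{thm}

For $n\ge2$, the theorem of \cite{BGT} is the first assertion of (b) for a single potential. Even for a single potential, (c) adds uniqueness, attraction and stability. Property (a) makes no reference to the sequence $(\phi_j)$.

A non-periodic ergodic measure has no atoms, and a non-constant real-analytic function on $M$ has no flat points. Taking for $(\phi_j)$ a sequence of Morse functions dense in $C^\infty(M)$, we obtain the following.

\begin{corollary}
There is a dense subset of $\End(M)$ such that, for each map in it:
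\begin{itemize}
\item[(i)] every $C^\infty$ potential with at most countably many flat points has only periodic ergodic maximizing measures; this includes all Morse functions and, if $M$ is real-analytic, all non-constant real-analytic functions;
\item[(ii)] for each $r\in\{0,1,2,\ldots,\infty\}$, the potentials in an open and dense subset of $C^r(M)$ have a unique maximizing measure, supported on an attracting periodic orbit.
\end{itemize}
\end{corollary}

No dense set of maps works for all $C^\infty$ potentials (Proposition \ref{sharp}). The hypothesis $n\ge2$ is also needed, since (c) is false on the circle (Proposition \ref{circle}). We do not know whether (a) and (b) hold on the circle, where the case of one potential is \cite{AT2}.

The proof in \cite{BGT} creates one periodic orbit adapted to one potential. Our strategy is different. We first force the invariant measures to live in finitely many small balls. Then we create many attracting periodic orbits along each simple cycle of transitions between the balls. Finally we \emph{conjugate} the map, which moves the invariant measures without creating new ones. The conjugacy gathers all the remaining measures near one base point in each ball, and spreads the new orbits around the base points in every possible way. For any potential that increases enough near the base points, one of the new orbits then does better than all the remaining measures. This is repeated at a rapidly decreasing sequence of scales.

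The first step adapts the method by which Smale and Shub obtained $C^0$ density of structurally stable diffeomorphisms (see \cite{Shub,SS}); related arguments for homeomorphisms are in \cite{AHK}. The reduction to simple cycles is standard (see \cite{Zie}), and optimization over finite graphs at rapidly decreasing scales appears in \cite{QS,BZ}.

Section 2 contains notation and five preliminary lemmas. The theorem is proved in Section 3, and Section 4 shows that its two restrictions are needed.

\section{Preliminaries}

From now on $M$ is as in Theorem \ref{main}. The space $C(M,M)$ of continuous maps and its closed subset $\End(M)$ carry the complete metric $d(f,g)=\sup_x d(f(x),g(x))$. We often write $fg$ for $f\circ g$. For $\phi\in C(M)$, let $\|\phi\|$ be the uniform norm and let
$$\omega_\phi(\delta)=\sup\{|\phi(x)-\phi(y)|: d(x,y)\le\delta\}.$$
The open and closed balls $B_r(x)$ and $B_r[x]$ in $M$ always have radius smaller than the injectivity radius. The invariant probability measure on a periodic orbit $\mathcal O$ is denoted by $\mu_{\mathcal O}$. All measures are Borel probability measures.

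The support of a homeomorphism is the closure of the set of points it moves. A homeomorphism supported in a finite union of open balls with disjoint closures maps each of these balls onto itself.

A \emph{trap} for $f$ is a compact set $U$, possibly empty, with $f(U)\subset\operatorname{int}U$. It is also a trap for all nearby maps, and each ergodic measure gives it mass $0$ or $1$. A periodic orbit is \emph{attracting} if it equals $\bigcap_{i\ge0}f^i(U)$ for some trap $U$.

We say that $f$ is \emph{confined} to a compact set $Z$ if, for all $g$ in some neighborhood of $f$ in $C(M,M)$, every $g$ invariant measure is supported in $Z$. A triple $(f,U,Q)$ is \emph{admissible} if $f$ is a nowhere locally constant Lipschitz surjection, $U$ is a trap for $f$, $Q$ is a compact set disjoint from $U$, and $f$ is confined to $U\cup Q$.

The first lemma provides the maps from which we start.

\begin{lemma}\label{start}
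There is a dense subset of $\End(M)$ consisting of smooth, nowhere locally constant maps $f_0$ such that all continuous maps close enough to $f_0$ are surjective.
\end{lemma}

\begin{proof}
Let $f\in\End(M)$, let $\varepsilon>0$ be small, and take a smooth $g$ with $d(f,g)<\varepsilon$. Cover $M$ by finitely many balls $B_\varepsilon(y_i)$ with distinct centers, and pick $x_i\in f^{-1}(y_i)$. There are disjoint balls around the $x_i$ which $g$ maps into the respective $B_{2\varepsilon}(y_i)$. Using a bump function and normal coordinates at $y_i$, modify $g$ inside the $i$th ball, keeping it smooth and with values in $B_{2\varepsilon}[y_i]$, so that a smaller closed ball is mapped diffeomorphically onto $B_{2\varepsilon}[y_i]$.

The new map is $5\varepsilon$ close to $f$. By a degree argument, the image of every continuous map close to it contains all the $B_\varepsilon(y_i)$, and so is $M$. Finally, the $1$-jets with zero derivative have codimension $n^2>n$. By Thom's transversality theorem, an arbitrarily small further perturbation has nowhere vanishing derivative.
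\end{proof}

For homeomorphisms we use instead Sullivan's approximation theorem \cite{Sul,TV}: \emph{if $n\ne4$, every homeomorphism of $M$ is a uniform limit of bi-Lipschitz homeomorphisms of $M$.} This is the only place where $n\ne4$ is needed.

\begin{lemma}\label{move}
Let $G\subset M$ be open and connected, and let $\Delta_1,\dots,\Delta_m\subset G$ be disjoint closed balls, possibly of radius zero, with centers $x_i$. Let $z_1,\dots,z_m\in G$ be distinct and let $G_i$ be a neighborhood of $z_i$. Then some diffeomorphism $h$ supported in $G$ satisfies $h(x_i)=z_i$ and $h(\Delta_i)\subset G_i$ for all $i$.
\end{lemma}

\begin{proof}
Since $n\ge2$, finite sets do not disconnect $G$. So the diffeomorphisms supported in $G$ act transitively on $m$-tuples of distinct points. Take one that sends each $x_i$ to $z_i$, and precompose it with strong radial contractions supported in disjoint balls slightly larger than the $\Delta_i$.
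\end{proof}

Next we need general position for Lipschitz maps.

\begin{lemma}\label{position}
Let $Q$ be a compact subset of an open set $O\subset M$. Consider finitely many pairs of Lipschitz maps $\xi:\Delta\to M$, $\xi':\Delta'\to M$, defined on compact simplices with $\dim\Delta+\dim\Delta'\le n$. There is a diffeomorphism $\theta$ supported in $O$, as close to the identity as we wish, such that for each pair the set $\theta\xi(\Delta)\cap\xi'(\Delta')\cap Q$ is finite, and is empty if $\dim\Delta+\dim\Delta'<n$.
\end{lemma}

\begin{proof}
Take smooth vector fields $v_1,\dots,v_N$, compactly supported in $O$, which span the tangent space at each point of $Q$. For $u\in\R^N$ let $\theta_u$ be the time one map of $\sum u_iv_i$. There is $u_0>0$ such that $\partial_u\theta_u(y)$ is onto whenever $|u|\le u_0$ and $\theta_u(y)\in Q$. Fix a pair, put $e=\dim\Delta+\dim\Delta'$, and consider the compact set
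$$Z=\{(x,x',u): |u|\le u_0,\ \theta_u\xi(x)=\xi'(x')\in Q\}.$$
By the implicit function theorem, locally on $Z$ some $n$ coordinates of $u$ are smooth functions of $\xi(x)$, $\xi'(x')$ and the other $N-n$ coordinates. Hence $Z$ is covered by finitely many Lipschitz images of bounded subsets of $\R^{N+e-n}$.

Project $Z$ to the variable $u$. If $e<n$, the image has Lebesgue measure zero. If $e=n$, the area formula shows that almost every fiber is finite. So almost every small $u$ works for all the pairs.
\end{proof}

The next lemma is used to choose the base points. Let $V\subset C(M)$ be a finite dimensional subspace. Call an open ball $D$ \emph{$V$-regular} if each $\phi\in V$ which is constant on some non-empty open subset of $D$ is constant on $D$. Every non-empty open set contains such a ball: take one that maximizes the dimension of $\{\phi\in V:\phi|_D\text{ is constant}\}$.

\begin{lemma}\label{base}
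Let $V_1\subset\dots\subset V_k$ be finite dimensional subspaces of $C(M)$, and let $D_1,\dots,D_m$ be $V_k$-regular balls. There are points $a_i\in D_i$, outside any prescribed meager set, with the following property. For each $j\le k$ and each $\phi\in V_j$, there are at most $\dim V_j$ indices $i$ such that $\phi|_{D_i}$ is non-constant and $\phi(a_i)=\sup_{D_i}\phi$.
\end{lemma}

\begin{proof}
We choose the points in order. Once $a_i$ is chosen, let $C_i$ be the convex cone $\{\phi\in V_k:\phi(a_i)=\sup_{D_i}\phi\}$. To choose $a_i$, consider those among the finitely many spaces
$$W=\spn\Big(V_j\cap\bigcap_{s\in I}C_s\Big),\qquad j\le k,\quad I\subset\{1,\dots,i-1\},$$
which contain a function that is non-constant on $D_i$. In each of them take a countable dense set of such functions. By regularity, each of these functions equals its supremum over $D_i$ only on a nowhere dense subset of $D_i$. Choose $a_i$ outside all these subsets and outside the prescribed meager set. Then $W\cap C_i$ is a convex cone with empty interior in $W$, so it spans a proper subspace of $W$.

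Now let $\phi\in V_j$, and let $i_1<\dots<i_r$ be indices as in the statement. Put $W_0=V_j$ and $W_s=\spn(V_j\cap C_{i_1}\cap\dots\cap C_{i_s})$. The space $W_{s-1}$ contains $\phi$, which is non-constant on $D_{i_s}$. Therefore $W_s\subset\spn(W_{s-1}\cap C_{i_s})\subsetneq W_{s-1}$, and $r\le\dim V_j$.
\end{proof}

Finally we recall the decomposition of a flow into cycles. A \emph{simple cycle} in a directed graph is a closed path without repeated vertices; loops are allowed.

\begin{lemma}\label{cycles}
Let $w$ be a probability vector on the edges of a finite directed graph. Suppose that at each vertex $v$ the incoming and the outgoing weights have the same sum $m(v)$. Then for every real function $\psi$ on the vertices there is a simple cycle $(v_1,\dots,v_p)$ with all $m(v_i)>0$ and
$$\frac1p\sum_{i=1}^p\psi(v_i)\ge\sum_v m(v)\psi(v).$$
\end{lemma}

\begin{proof}
Following edges of positive weight, we find a simple cycle. Subtract its smallest weight from all its edges, which preserves the balance at each vertex, and repeat. This writes $m$ as a convex combination of uniform distributions on simple cycles. One of these cycles satisfies the inequality.
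\end{proof}

\section{Construction of the perturbed map}

Fix a small $\varepsilon>0$ and a nowhere locally constant Lipschitz surjection $f_0$. We will construct $\widetilde f\in\End(M)$ satisfying (a), (b), (c) and
\begin{equation}\label{close}
d(\widetilde f,f_0)\le(2+\Lip f_0)\,\varepsilon,
\end{equation}
in such a way that $\widetilde f$ is a homeomorphism if $f_0$ is one. By Lemma \ref{start} and Sullivan's theorem, this proves Theorem \ref{main}.

\subsection{Confining the invariant measures}

\begin{proposition}\label{confine}
Let $(f,U,Q)$ be admissible, let $O\supset Q$ be an open set disjoint from $U$, let $\NN$ be a neighborhood of $f$ in $C(M,M)$, and let $\eta>0$. There are Lipschitz homeomorphisms $\theta,c$ supported in $O$, and a finite family $\B$ of open balls of diameter less than $\eta$ with disjoint closures contained in $O$, such that $f'=\theta fc$ has the following property.

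For every homeomorphism $T$ supported in $\bigcup\B$, the map $Tf'$ lies in $\NN$ and is confined to $U\cup Q'$ for some compact $Q'\subset\bigcup\B$.
\end{proposition}

\begin{proof}
Shrinking $\NN$, assume that it is open and that, for each $g\in\NN$, the set $U$ is a trap and all invariant measures are supported in $U\cup Q$. Decreasing $\eta$, assume that the closed $2\eta$-neighborhood of $Q$ lies in $O$, and that $T\theta fc\in\NN$ whenever $T,\theta,c$ are $\eta$ close to the identity.

Take a smooth triangulation of $M$ with simplices of diameter less than $\eta$. It identifies $M$ with a polyhedron in a bi-Lipschitz way. We work in its barycentric subdivision, where a vertex has \emph{type} $k$ if it is the barycenter of a $k$-simplex. Each $n$-simplex of the subdivision has one vertex of each type. The corresponding barycentric coordinates define continuous functions $t_0,\dots,t_n\ge0$ on $M$, with sum $1$. For $0\le k\le n$ let
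$$S_k=\{t_j=0\text{ for all }j>k\},\qquad S_k^*=\{t_j=0\text{ for all }j<k\},$$
and let $S_{-1}=\emptyset$. The sets $S_k$ and $S_k^*$ are subcomplexes of dimensions $k$ and $n-k$.

\emph{Choice of $\theta$ and $\B$.} By Lemma \ref{position} there is a diffeomorphism $\theta$, supported in $O$ and $\eta$ close to the identity, such that the compact sets $X_k=\theta f(S_k^*)$ satisfy
$$X_k\cap S_{k-1}\cap Q=\emptyset\ \text{ for all }k,\qquad F=\bigcup_k(X_k\cap S_k\cap Q)\ \text{ is finite}.$$
Let $\B$ consist of balls of diameter less than $\eta$ centered at the points of $F$, with disjoint closures. No point of $F$ lies in $X_k\cap S_{k-1}$. So we can take the balls so small that, for each $k$, none of their closures meets both $X_k$ and $S_{k-1}$. Let $F'\subset\bigcup\B$ be a compact neighborhood of $F$.

For $s>0$ let $W_k$ be the open $s$-neighborhood of $X_k$, and put
$$N_k=\{t_j<s\text{ for all }j>k\}\quad(0\le k\le n),\qquad N_{-1}=\emptyset.$$
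The $N_k$ are open, they increase with $k$, and $N_n=M$. As $s\to0$, the closures of $W_k$ and $N_k$ decrease to $X_k$ and $S_k$. By compactness we can fix $s$ such that, for all $k$,
\begin{gather}
W_k\cap N_{k-1}\cap Q=\emptyset,\qquad W_k\cap N_k\cap Q\subset F',\label{thin}\\
\text{no ball of $\B$ meets both $W_k$ and $N_{k-1}$.}\label{both}
\end{gather}

\emph{Choice of $c$.} Let $\lambda>1$. Give a vertex $v$ of type $k$ the weight $w_v=\lambda^k$ if it belongs to a simplex that meets $Q$, and the weight $w_v=1$ otherwise. On each simplex define, in barycentric coordinates,
$$c\Big(\sum_v b_vv\Big)=\frac{\sum_v w_vb_vv}{\sum_v w_vb_v}.$$
This is a Lipschitz homeomorphism of $M$, whose inverse is given by the weights $1/w_v$. It preserves every simplex, so it is $\eta$ close to the identity, and it is supported in $O$.

Let $k\ge1$ and $x\in Q\setminus N_{k-1}$. Then $t_j(x)\ge s$ for some $j\ge k$, so
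$$\sum_{i<k}t_i(c(x))\le\frac{\lambda^{k-1}}{\lambda^ks}=\frac1{\lambda s}.$$
Thus $c(x)$ is uniformly close to $S_k^*$ when $\lambda$ is large. Since also $S_0^*=M$, we can fix $\lambda$ such that
\begin{equation}\label{push}
f'(Q\setminus N_{k-1})\subset W_k\qquad(0\le k\le n).
\end{equation}

\emph{Confinement.} Let $T$ be supported in $\bigcup\B$. Then $Tf'\in\NN$. Put $Q'=F'\cup\supp T$. We claim that
\begin{equation}\label{thinT}
T(W_k)\cap N_{k-1}\cap Q=\emptyset,\qquad T(W_k)\cap N_k\cap Q\subset Q'.
\end{equation}
Indeed, let $y\in T(W_k)\cap Q$. If $y\notin\supp T$, then $y\in W_k$ and \eqref{thin} applies. Otherwise $y\in Q'$, and $y$ lies in a ball of $\B$ that meets $W_k$, so $y\notin N_{k-1}$ by \eqref{both}.

The sets $Q\setminus N_{k-1}$ are compact and the sets $T(W_k)$ are open. By \eqref{push}, every $g$ close enough to $Tf'$ lies in $\NN$ and maps $Q\setminus N_{k-1}$ into $T(W_k)$ for all $k$. Put $\iota(x)=\min\{k:x\in N_k\}$. If $x$ and $g(x)$ both lie in $Q$, then \eqref{thinT} gives $\iota(g(x))\ge\iota(x)$, with equality only if $g(x)\in Q'$.

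Let $\mu$ be ergodic for $g$, with $\mu(U)\ne1$. Then $\mu(U)=0$ and $\mu(Q)=1$, so $\iota\circ g\ge\iota$ almost everywhere. These two functions have the same integral, so they agree almost everywhere. Hence $\mu(Q')=1$. Thus all ergodic measures of $g$, and therefore all its invariant measures, are supported in $U\cup Q'$.
\end{proof}

\subsection{Creating attracting orbits}

Keep the notation of Proposition \ref{confine}. The \emph{transition graph} of $(f',\B)$ has vertex set $\B$, and has an edge from $B$ to $B'$ when $f'(B)\cap B'\ne\emptyset$. It does not change if $f'$ is composed on either side with homeomorphisms supported in $\bigcup\B$.

\begin{proposition}\label{sinks}
Consider a finite list of simple cycles of the transition graph, with repetitions allowed. There are a diffeomorphism $T$ supported in $\bigcup\B$, a finite set $P$, and compact sets $U',Q''\subset\bigcup\B$ such that:
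\begin{itemize}
\item[(i)] $P$ is a disjoint union of attracting periodic orbits of $Tf'$, one for each entry of the list, and the orbit $(x_1,\dots,x_p)$ of the entry $(B_1,\dots,B_p)$ satisfies $x_i\in B_i$;
\item[(ii)] $U'\supset P$ is a trap for $Tf'$, and the orbit of each of its points converges to one of the orbits in $P$;
\item[(iii)] $(Tf',U\cup U',Q'')$ is admissible, and $Tf'=f$ on $U$.
\end{itemize}
\end{proposition}

\begin{proof}
For each entry $(B_1,\dots,B_p)$ choose points $x_i$ in the non-empty open sets $B_i\cap f'^{-1}(B_{i+1})$, with indices mod $p$. The fibers of $f'$ are closed and nowhere dense. Choosing the points one at a time, we can therefore make all of them, over the whole list, have distinct images under $f'$. Let $P$ be the set of these points and let $\pi$ be the permutation $x_i\mapsto x_{i+1}$ of $P$.

For $x\in P$ the points $f'(x)$ and $\pi(x)$ lie in the same ball of $\B$. Lemma \ref{move} gives a diffeomorphism $T_0$ supported in $\bigcup\B$ with $T_0f'=\pi$ on $P$. Take $\kappa\in(0,1)$ with $\kappa\Lip(T_0f')\le1/4$. Let $T_1$ be a diffeomorphism supported in $\bigcup\B$ which, in normal coordinates near each point of $P$, is the homothety of ratio $\kappa$. Put $T=T_1T_0$. For small $\rho>0$ the balls $B_{2\rho}[x]$, $x\in P$, are disjoint and contained in $\bigcup\B$, and
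$$d(Tf'(y),\pi(x))\le\tfrac14d(y,x)\qquad\text{for }y\in B_{2\rho}[x].$$
This gives (i) and (ii), with $U'=\bigcup_{x\in P}B_\rho[x]$.

Let $W=\bigcup_{x\in P}B_{2\rho}(x)$. Every $g$ close to $Tf'$ maps $W$ into $U'\subset W$, so its invariant measures vanish on $W\setminus U'$. With $Q'$ given by Proposition \ref{confine} and $Q''=Q'\setminus W$, the map $Tf'$ is therefore confined to $U\cup U'\cup Q''$. Finally $T,\theta,c$ fix $U$ pointwise and $f(U)\subset U$. So $Tf'=f$ on $U$, and (iii) follows.
\end{proof}

\subsection{The induction}

Put $V_j=\spn(\phi_1,\dots,\phi_j)$, and let $J$ be the set of those $j$ for which $\phi_j$ is nowhere locally constant. Fix real numbers $\alpha_1,\dots,\alpha_n\ge1$ which are linearly independent over $\mathbb Q$.

Start with $U_0=\emptyset$ and $Q_0=O_0=M$, so that $(f_0,U_0,Q_0)$ is admissible. Let $\NN_0$ be the closed $\varepsilon$-ball around $f_0$ in $C(M,M)$. Stage $k\ge1$ produces an admissible triple $(f_k,U_k,Q_k)$, a union of balls $O_k\supset Q_k$, a closed ball $\NN_k$ around $f_k$, and a diffeomorphism $H_k$ approximating the final conjugacy. It also produces a set $P_k$ of new periodic points, a target $z(x)$ for each $x\in P_k$, and a target ball $E_B$ for each component $B$ of $O_k$. The targets are used at the next stage. There are five steps.

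\medskip
\emph{Step 1: the balls.} Apply Proposition \ref{confine} to $(f_{k-1},U_{k-1},Q_{k-1})$, with $O=O_{k-1}\setminus U_{k-1}$, with the interior of $\NN_{k-1}$ as $\NN$, and with $\eta=2^{-k}\varepsilon$. We obtain a map $f'_k$ and a family $\B_k$. Let $\mathcal G_k$ be their transition graph, and put $O_k=\bigcup\B_k$. Thus
\begin{equation}\label{nested}
\overline{O_k}\subset O_{k-1}\setminus U_{k-1}.
\end{equation}
When $k=1$, we also fix normal coordinates $y=(y_1,\dots,y_n)$ on each ball of $\B_1$. All coordinates below are these.

\medskip
\emph{Step 2: the conjugacy.} Put $H_1=\id$. Suppose $k\ge2$, and let $A\in\B_{k-1}$. The previous stage provides a ball $E_A\subset H_{k-1}(A)$ with center $a_A$, and distinct points $z(x)\in H_{k-1}(A)$ for $x\in P_{k-1}\cap A$. Let $B_1,\dots,B_m$ be the balls of $\B_k$ contained in $A$. Choose $\tau=\tau_A\in(0,1/k)$ so small that $2m\tau^{1/k}\le1$ and that the boxes
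$$G_{B_l}=\big\{y:\ |y_i-(a_A)_i-l\tau^{\alpha_i}|<\tfrac14\tau^{\alpha_i}\text{ for }1\le i\le n\big\},\qquad 1\le l\le m,$$
lie in $E_A$. If $y$ and $y'$ lie in two different boxes, then $\frac12\tau^{\alpha_i}\le|y_i-y_i'|\le m\tau^{\alpha_i}$, and so
\begin{equation}\label{boxes}
\tau^{\alpha_i+1/k}\le|y_i-y'_i|\le\tau^{\alpha_i-1/k}\qquad(1\le i\le n).
\end{equation}
By \eqref{nested}, the closed balls $\overline{B_l}$ miss $P_{k-1}\subset U_{k-1}$. Applying Lemma \ref{move} in each $A$, we get a diffeomorphism $h$ supported in $O_{k-1}$ such that $H_k=H_{k-1}h$ satisfies
\begin{equation}\label{place}
H_k(x)=z(x)\ \ (x\in P_{k-1}),\qquad H_k(\overline B)\subset G_B\ \ (B\in\B_k).
\end{equation}
Note that $H_k(A)=H_j(A)$ whenever $A\in\B_j$ and $j\le k$. In particular $H_k$ preserves the balls of $\B_1$, so the coordinates are defined wherever we use them. Also $H_k(B)\subset E_A$ whenever $B\in\B_k$ is contained in $A\in\B_j$ and $j<k$.

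\medskip
\emph{Step 3: base points and scales.} For each $B\in\B_k$ choose a $V_k$-regular ball $D_B\subset H_k(B)$. Choose points $a_B\in D_B$ by Lemma \ref{base}, avoiding the nowhere dense sets $\{\phi_j=\sup_{D_B}\phi_j\}$, $j\in J$. For $\phi\in C(M)$ define the \emph{gain}
$$\Gamma_B(\phi)=\sup_{D_B}\phi-\phi(a_B)\ge0.$$
Take $r_k\in(0,2^{-k})$ with $B_{r_k}[a_B]\subset D_B$ for all $B\in\B_k$. Then take $\delta_k>0$ so small that the following hold.
\begin{itemize}
\item[(S1)] $\delta_k\le r_k/k$.
\item[(S2)] If $k\in J$, then $2\omega_{\phi_k}(\delta_k)<\Gamma_B(\phi_k)$ for all $B\in\B_k$.
\item[(S3)] Let $j<k$ and $A\in\B_j$, and let $\phi\in V_j$ satisfy $\|\phi\|\le k$ and $\sup_{D_A}\phi-\inf_{D_A}\phi\ge1/k$. Then $\Gamma_B(\phi)\ge k\,\omega_\phi(\delta_k)$ for all but at most $j$ of the balls $B\in\B_k$ contained in $A$.
\end{itemize}
Only (S3) needs justification. Fix $j$ and $A$. We may assume that $A$ contains more than $j$ balls $B\in\B_k$. The functions $\phi$ in question form a compact, hence equicontinuous, set. Since $D_A$ is $V_j$-regular and $D_B\subset E_A\subset D_A$, each such $\phi$ is non-constant on each such $D_B$. By Lemma \ref{base}, at most $\dim V_j\le j$ of the numbers $\Gamma_B(\phi)$ vanish. The $(j+1)$st smallest of them is thus a positive continuous function of $\phi$, and it has a positive minimum on the compact set. There are finitely many pairs $(j,A)$, so (S3) holds for all small $\delta_k$.

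Put $E_B=B_{\delta_k}(a_B)\subset D_B$.

\medskip
\emph{Step 4: the new orbits and their targets.} For each $B\in\B_k$ take a finite set $Y_B\subset D_B$ such that every point of $\overline{D_B}$ is within $\delta_k/2$ of $Y_B$. Form a list in which each simple cycle $(B_1,\dots,B_p)$ of $\mathcal G_k$ appears once for every tuple $(q_1,\dots,q_p)\in Y_{B_1}\times\dots\times Y_{B_p}$. Apply Proposition \ref{sinks} to this list, and put
$$f_k=Tf_k',\qquad P_k=P,\qquad U_k=U_{k-1}\cup U',\qquad Q_k=Q''.$$
If $(x_1,\dots,x_p)$ is the orbit of the entry indexed by $(B_1,\dots,B_p)$ and $(q_1,\dots,q_p)$, choose targets
$$z(x_i)\in D_{B_i}\cap B_{\delta_k/2}(q_i).$$
We require that $z$ be injective on $P_k$, and that
\begin{itemize}
\item[(S4)] for every $j\in J$, the averages of $\phi_j\circ z$ over the different orbits in $P_1\cup\dots\cup P_k$ are different.
\end{itemize}
To achieve this, treat the orbits one at a time. Each target must avoid finitely many points, and the last target of each orbit must also avoid countably many level sets of the functions $\phi_j$, $j\in J$. These sets are nowhere dense, so Baire's theorem applies.

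\medskip
\emph{Step 5: the neighborhood.} The map $f_k$ lies in the interior of $\NN_{k-1}$. Choose a closed ball $\NN_k\subset\NN_{k-1}$ around $f_k$, of positive radius at most $2^{-k}\varepsilon$, such that all invariant measures of all its members are supported in $U_k\cup Q_k$. If $f_0$ is a homeomorphism, then so is $f_k$. In that case we also take $\NN_k$ so small that $g(x)\ne g(y)$ whenever $g\in\NN_k$ and $d(x,y)\ge1/k$. This ends stage $k$.

\subsection{The limit map}

The maps $f_k$ converge uniformly to a surjection $f_\infty\in\bigcap_k\NN_k$. By Step 5, it is a homeomorphism if $f_0$ is one. By Proposition \ref{sinks}(iii), $f_\infty=f_k$ on $U_k$.

For $l\ge k$, the diffeomorphisms $H_l$ and $H_k$ agree outside $O_k$, and $H_l(B)=H_k(B)$ for each $B\in\B_k$. Hence
$$d(H_l,H_k)\le\max_{B\in\B_k}\diam H_k(B),\qquad d(H_l^{-1},H_k^{-1})\le\max_{B\in\B_k}\diam B.$$
For $k\ge2$ these bounds are at most $2\delta_{k-1}$ and $2^{-k}\varepsilon$. So the $H_k$ converge uniformly to a homeomorphism $H$, and the case $k=1$ shows that $H$ and $H^{-1}$ are $\varepsilon$ close to the identity. Define
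$$\widetilde f=Hf_\infty H^{-1}.$$
Since $d(f_\infty,f_0)\le\varepsilon$, the map $\widetilde f$ satisfies \eqref{close}.

By \eqref{nested} the set $P_k$ misses $O_{k+1}$. So \eqref{place} gives
\begin{equation}\label{placeH}
H=z\ \text{ on each }P_k,\qquad H(B)\subset H_k(\overline B)\subset G_B\ \ (B\in\B_k,\ k\ge2).
\end{equation}
The images under $H$ of the orbits in $P_k$ are attracting periodic orbits of $\widetilde f$. We call them the \emph{sinks of level $k$}. For $B\in\B_k$ put $\Sigma_B=H(B\cap O_{k+1})$. These sets partition $H(O_{k+1})$, and $\Sigma_B\subset E_B$ by \eqref{placeH}. Finally let $\Lambda=\bigcap_kH(O_k)$, which is compact by \eqref{nested}.

\begin{lemma}\label{where}
An ergodic measure of $\widetilde f$ which is not supported on a sink of level at most $k$ gives full mass to $H(O_{k+1})$. In particular, every non-periodic ergodic measure is supported in $\Lambda$.
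\end{lemma}

\begin{proof}
Let $\nu$ be the corresponding ergodic measure of $f_\infty$. Every $f_\infty$ orbit in $U_k$ converges to an orbit in $P_1\cup\dots\cup P_k$, so $\nu(U_k)=0$ by Poincar\'e recurrence. Since $f_\infty\in\NN_{k+1}$, the measure $\nu$ is supported in $U_{k+1}\cup Q_{k+1}\subset U_k\cup O_{k+1}$.
\end{proof}

The next lemma is the estimate on which all three parts of the theorem rest.

\begin{lemma}\label{gain}
Let $\phi\in C(M)$, and let $\mu$ be $\widetilde f$ invariant with $\mu(H(O_{k+1}))=1$. There is a sink $\mathcal O$ of level $k$ such that
\begin{equation}\label{estimate}
\int\phi\,d\mu_{\mathcal O}-\int\phi\,d\mu\ \ge\ \sum_{B\in\B_k}\mu(\Sigma_B)\Gamma_B(\phi)-2\omega_\phi(\delta_k).
\end{equation}
If $\phi$ is constant on $D_B$ for every $B\in\B_k$ with $\mu(\Sigma_B)>0$, then also $\int\phi\,d\mu_{\mathcal O}\ge\int\phi\,d\mu$.
\end{lemma}

\begin{proof}
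For $B,B'\in\B_k$ put $w(B,B')=\mu(\Sigma_B\cap\widetilde f^{-1}(\Sigma_{B'}))$. If this is positive, then $f_\infty(B)$ meets the open set $B'$, and hence so does $f_l(B)$ for large $l$. But $f_l$ is obtained from $f_k'$ by composing on both sides with homeomorphisms supported in $O_k$. So $(B,B')$ is an edge of $\mathcal G_k$. By invariance, the incoming and the outgoing weights at $B$ both add up to $\mu(\Sigma_B)$. Lemma \ref{cycles} gives a simple cycle $(B_1,\dots,B_p)$ of $\mathcal G_k$ with all $\mu(\Sigma_{B_i})>0$ and
\begin{equation}\label{bestcycle}
\frac1p\sum_{i=1}^p\sup_{D_{B_i}}\phi\ \ge\ \sum_{B\in\B_k}\mu(\Sigma_B)\sup_{D_B}\phi.
\end{equation}

Choose $q_i\in Y_{B_i}$ within $\delta_k/2$ of a point where $\phi$ attains its maximum on $\overline{D_{B_i}}$. By Step 4 and \eqref{placeH}, there is a sink $\mathcal O=(z_1,\dots,z_p)$ of level $k$ with $z_i\in D_{B_i}$ and $d(z_i,q_i)<\delta_k/2$. Thus $\phi(z_i)\ge\sup_{D_{B_i}}\phi-\omega_\phi(\delta_k)$. On the other hand, $\Sigma_B\subset E_B$ gives
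$$\int\phi\,d\mu\le\sum_{B\in\B_k}\mu(\Sigma_B)\phi(a_B)+\omega_\phi(\delta_k).$$
Together with \eqref{bestcycle}, this proves \eqref{estimate}. Under the last hypothesis, the two sides of \eqref{bestcycle} are exactly $\int\phi\,d\mu_{\mathcal O}$ and $\int\phi\,d\mu$.
\end{proof}

The boxes of Step 2 give $\Lambda$ the following property.

\begin{lemma}\label{flat}
Let $\psi$ be a $C^\infty$ function defined near $x\in\Lambda$. If $\psi$ vanishes on a sequence of points of $\Lambda\setminus\{x\}$ converging to $x$, then the Taylor series of $\psi$ at $x$ is zero.
\end{lemma}

\begin{proof}
For $y\in\Lambda\setminus\{x\}$, let $k=k(y)$ be the first index such that $H^{-1}(x)$ and $H^{-1}(y)$ lie in different balls of $\B_k$. Then $k(y)\to\infty$ as $y\to x$. For $y$ near $x$, let $A\in\B_{k-1}$ be the ball containing both points, and put $\tau=\tau_A<1/k$. By \eqref{placeH} and \eqref{boxes}, as $y\to x$ in $\Lambda\setminus\{x\}$ we have $\tau\to0$ and
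$$|y_i-x_i|=\tau^{\alpha_i+o(1)}\qquad(1\le i\le n).$$
So $|(y-x)^\beta|=\tau^{\langle\alpha,\beta\rangle+o(1)}$ for each multi-index $\beta$.

Suppose that the Taylor series $\sum_\beta c_\beta(y-x)^\beta$ is not zero. The numbers $\langle\alpha,\beta\rangle$ are pairwise different, and only finitely many lie below any given bound. Among the $\beta$ with $c_\beta\ne0$, there is therefore exactly one for which $\langle\alpha,\beta\rangle$ takes its least value $b$. Expand $\psi$ to an order $N>b$. Since all $\alpha_i\ge1$, the remainder is $O(\tau^{N+1+o(1)})$. The monomial of exponent $b$ dominates the remainder and the finitely many other monomials, so $|\psi(y)|=\tau^{b+o(1)}$. In particular $\psi(y)\ne0$ for all $y\in\Lambda\setminus\{x\}$ near $x$, a contradiction.
\end{proof}

\subsection{The maximizing measures}

We now check that $\widetilde f$ has the properties in Theorem \ref{main}. Let $\phi\in C(M)$, and let $\mu$ be a non-periodic ergodic $\phi$ maximizing measure. Then $\mu$ has no atoms. By Lemma \ref{where} it is supported in $\Lambda$, and since no sink has a larger average, Lemma \ref{gain} gives
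\begin{equation}\label{nogain}
\sum_{B\in\B_k}\mu(\Sigma_B)\Gamma_B(\phi)\le2\omega_\phi(\delta_k)\qquad\text{for all }k.
\end{equation}

\begin{proof}[Proof of (a)]
Let $\phi$ be $C^1$ and let $\mu$ be as above. Move from $a_B$ a distance $r_k$ along the geodesic in the direction of the gradient. This path stays in $D_B$, and $d\phi$ is uniformly continuous, so
$$\Gamma_B(\phi)\ge r_k\big(|\nabla\phi(a_B)|-o(1)\big)$$
as $k\to\infty$, uniformly in $B\in\B_k$. By (S1), $\omega_\phi(\delta_k)\le\Lip(\phi)\,r_k/k$. Dividing \eqref{nogain} by $r_k$, we get
$$\sum_{B\in\B_k}\mu(\Sigma_B)|\nabla\phi(a_B)|\longrightarrow0.$$
Since $\Sigma_B\subset B_{\delta_k}(a_B)$, these sums converge to $\int|\nabla\phi|\,d\mu$. So $\nabla\phi=0$ on $\supp\mu$.

Now let $\phi$ be $C^\infty$. Since $\mu$ has no atoms, no point $x$ of $\supp\mu\subset\Lambda$ is isolated in $\supp\mu$. Lemma \ref{flat}, applied to each first partial derivative of $\phi$, shows that $x$ is a flat point of $\phi$.
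\end{proof}

\begin{proof}[Proof of (b)]
Let $\phi\in V_j$. It has an ergodic maximizing measure, so there is nothing to prove if all such measures are periodic. Otherwise let $\mu$ be a non-periodic one. We claim that $\phi$ is constant on $D_A$ for every $A\in\B_j$ with $\mu(\Sigma_A)>0$.

Suppose this fails for some $A$. Then $\omega_\phi(\delta_k)>0$ for all $k$, and (S3) applies to $\phi$ and $A$ for all large $k$. Put $m_k=\max_{B\in\B_k}\mu(\Sigma_B)$. Since $\mu$ has no atoms and $\diam\Sigma_B\le2\delta_k$, we have $m_k\to0$. Since $\mu(\Lambda)=1$, the masses $\mu(\Sigma_B)$ of the balls $B\in\B_k$ contained in $A$ add up to $\mu(\Sigma_A)$. Hence, for large $k$,
$$\sum_{B\in\B_k}\mu(\Sigma_B)\Gamma_B(\phi)\ \ge\ \big(\mu(\Sigma_A)-jm_k\big)\,k\,\omega_\phi(\delta_k)\ >\ 2\omega_\phi(\delta_k).$$
This contradicts \eqref{nogain} and proves the claim.

By the claim and the last assertion of Lemma \ref{gain}, some sink of level $j$ supports a $\phi$ maximizing measure. The claim also shows that $\phi$ is constant on some ball, so no such $\mu$ exists if $\phi$ is nowhere locally constant.
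\end{proof}

\begin{proof}[Proof of (c)]
Let $j\in J$. By (S4), exactly one of the finitely many sinks of level at most $j$, say $\mathcal O$, gives $\phi_j$ the largest average among them. If an ergodic measure $\mu$ is supported on none of these sinks, then Lemmas \ref{where} and \ref{gain} and (S2) give
$$\int\phi_j\,d\mu_{\mathcal O}-\int\phi_j\,d\mu\ \ge\ \min_{B\in\B_j}\Gamma_B(\phi_j)-2\omega_{\phi_j}(\delta_j)\ >\ 0.$$
So there is $\gamma>0$ such that $\int\phi_j\,d\mu\le\int\phi_j\,d\mu_{\mathcal O}-\gamma$ for every ergodic $\mu\ne\mu_{\mathcal O}$. If $\|\psi-\phi_j\|<\gamma/2$, then $\mu_{\mathcal O}$ is the only ergodic $\psi$ maximizing measure. By ergodic decomposition it is the only $\psi$ maximizing measure. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Flat potentials and the circle}

We first show that flat points must be excluded, whatever the dense set. The argument uses persistent topological horseshoes, as in \cite{Yano}.

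\begin{proposition}\label{sharp}
Every map in some open and dense subset of $\End(M)$ admits a $C^\infty$ potential with no periodic maximizing measure.
\end{proposition}

\begin{proof}
Let $f_0$ be as in Lemma \ref{start} and let $\varepsilon>0$ be small. Follow any orbit until it first comes within $\varepsilon$ of one of its earlier points. This gives distinct points $x_0,\dots,x_{p-1}$ with $d(f_0(x_i),x_{i+1})\le\varepsilon$, with indices mod $p$. Take very small disjoint coordinate cubes $C_i$ around them. A perturbation of size $O(\varepsilon)$, which remains surjective, lets us prescribe any continuous maps $C_i\to C_{i+1}$. Identify $C_0$ with $[-4,4]^n$, and arrange that the $p$th iterate is $(s,y)\mapsto(6s\mp9,0)$ on
$$R_\pm=\{1\le\pm s\le2\}\times[-1,1]^{n-1}.$$

Let $g$ be close enough to this map. Say that a path \emph{crosses} $R_\pm$ if it lies in $R_\pm$ and joins the faces $|s|=1$ and $|s|=2$. The image under $g^p$ of such a path contains subpaths crossing $R_+$ and $R_-$. By compactness, every sequence of signs is the $g^p$ itinerary of some point.

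Take a non-empty subshift on two symbols without periodic points, for instance a Sturmian one. Let $Z_0$ be the set of points whose $g^p$ orbit stays in $R_+\cup R_-$ and has its itinerary in this subshift. Then $Z=\bigcup_{0\le i<p}g^i(Z_0)$ is compact and non-empty, $g(Z)\subset Z$, and $Z$ contains no periodic point. Take a $C^\infty$ function $\phi\le0$ whose zero set is $Z$. Its maximizing measures are exactly the invariant measures supported in $Z$, and none of them is periodic.
\end{proof}

\begin{proposition}\label{circle}
There are a Morse function $\phi$ on $S^1$ and a non-empty open subset of $\End(S^1)$ in which no map has a $\phi$ maximizing measure supported on an attracting periodic orbit.
\end{proposition}

\begin{proof}
Let $f_0$ be an orientation preserving north--south diffeomorphism. Take small disjoint closed arcs $I$ around the source and $I'$ around the sink. Let $\phi$ be a Morse function which is strictly increasing on $I$, with $\min_I\phi>\max_{I'}\phi$.

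If $g$ is close to $f_0$, then $I'$ is a trap for $g$ and every point outside $I$ eventually enters $I'$. Also $g$ has a rightmost fixed point $p$ in $I$, which is interior to $I$, and it moves the points of $I$ to the right of $p$ further to the right. These points eventually leave $I$, so $p$ is not attracting. Moreover, every recurrent point lies in $I'$, or lies in $I$ and is not to the right of $p$. Hence the Dirac measure at $p$ is the only $\phi$ maximizing measure.
\end{proof}

\end{document}
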